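\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\eqasdim}{eq-asdim}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\cF{{\mathcal F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\dX{{\partial X}}
\def\bX{{\overline X}}
\def\oB{{\overline B}}

\title{On extending equivariant coverings from the boundary}
\author{Claude}
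\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We give a short proof of Sawicki's theorem bounding the equivariant asymptotic dimension of a compactification in terms of that of its boundary. A covering is extended from a closed invariant subset by pulling it back along a retraction that is continuous at the points of that subset, though possibly nowhere else. Repeating this step also produces the covering of the interior, so neither equivariant refinements nor the dimension theory of orbit spaces are needed. We show that the bound is sharp in all dimensions. We also give short proofs of the vanishing theorem and of the characterisations of equivariant asymptotic dimension for homotopy actions, the latter without metrisability.

\paragraph{Mathematics Subject Classification (2020).} 20F65 (54F45, 57M07).

\paragraph{Keywords.} Equivariant asymptotic dimension, compactification, addition theorem, homotopy action.

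\section*{Introduction}

Equivariant asymptotic dimension measures the multiplicity of invariant coverings of $G\times\bX$ that are wide in the direction of the group $G$. Bartels, L\"uck, and Reich constructed such coverings for hyperbolic groups \cite{BLRcovers} and used them to prove the $K$-theoretic Farrell--Jones conjecture for these groups \cite{BLR}. The application needs a contractible compactification $\bX=X\cup\dX$, whereas the geometry is easier to handle on $\dX$. The passage from one to the other is provided by the following theorem of Sawicki \cite[Theorem 1.9 with Lemma 1.8]{Saw}; see \cite[Section 3]{ICM} for its place in the subject.

\begin{thmA}[Theorem \ref{thm:main}]
Let $\bX$ be a metrisable equivariant compactification of $X$. Assume that $X$ is a complex with cell stabilisers in a family $\cF$, or a metric space with a proper isometric action and isotropy groups in $\cF$. Then, with respect to $\cF$,
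$$\eqasdim G\times\bX\leq\eqasdim G\times\dX+\dim X+1.$$
\end{thmA}

Theorem \ref{thm:main} is the full statement, which also treats proper cocompact actions on spaces of any dimension. The summand $1$ is present in \cite[Theorem 1.9]{Saw}, but it is missing from the summary of that theorem in the introduction of the arXiv version. Example \ref{ex:sharp} shows that it is necessary, whatever the non-negative integer values of the other two summands.

The original proof has two independent parts. A covering of the boundary is thickened by balls of varying radii, and the thickening is shown to commute with intersections and with the action. Kuratowski's extension operator, used in \cite[Section 2]{KR}, is a known substitute for this part. Then a covering of the interior is constructed. For complexes this is done by barycentric subdivision. For proper actions it takes an equivariant refinement theorem \cite[Appendix A]{Saw}, generalising one of Mole and R\"uping \cite{MR}. That theorem depends on metrising $X/G$, on the equality of local and global dimension, and on the invariance of dimension under open finite-to-one maps.

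We obtain both parts from one lemma with a proof of a few lines (Lemma \ref{lem:addition}). It extends a covering by taking \emph{inverse images} under an equivariant map, so there are no identities to verify. The lemma applies to any closed invariant subset, not only to the boundary. Applied to a subset of $X$ of smaller dimension, it yields the covering of the interior by induction. We never form $X/G$ in the dimension estimate, and from dimension theory we use only the inductive description of dimension and the countable sum theorem.

Two ingredients are borrowed. Choosing almost nearest points is familiar from the proof of Dugundji's extension theorem \cite{Dug}. Making a countable covering disjoint away from a set of smaller dimension, and then inducting, is an idea of Bartels and Sauer, used for long thin covers by Kasprowski and R\"uping \cite{KR} and by Bartels \cite[Section 1]{Bar}.

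For completeness we include the vanishing theorem \cite[Theorem 1.14]{Saw}. Its proof was already short, and we only condense it.

\begin{thmB}[Theorem \ref{thm:zero}]
The equivariant asymptotic dimension of $G$ with respect to $\cF$ is zero exactly when some member of $\cF$ has finite index in $G$.
\end{thmB}

Section \ref{sec:char} is independent of the proofs above and concerns the characterisations for homotopy actions \cite[Theorem 2.4]{Saw}. Their original proof constructs an auxiliary metric on $G\times\bX$, following \cite{BL}. We replace it by a sum of Urysohn functions, a device that Guentner, Willett, and Yu used for genuine actions \cite[Proposition 4.5]{GWY}.

\section{Genuine actions -- extension and vanishing}

\subsection{Definitions}

In this section $G$ is a finitely generated group with a left-invariant word metric and closed balls $\oB(g,\alpha)$, where $\oB(g,\infty)=G$. Throughout, $\cF$ is a \emph{family}, that is, a non-empty set of subgroups of $G$ containing all conjugates and all subgroups of its members.

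A non-empty subset $U$ of a $G$-set is an \emph{$\cF$-subset} if its stabiliser $G_U$ lies in $\cF$ and $gU\cap U=\emptyset$ for $g\notin G_U$. An invariant collection of $\cF$-subsets is an \emph{$\cF$-family}, and an \emph{$\cF$-cover} if it covers. We discard empty sets whenever a construction produces them. We write $\dim\U\leq n$ if no point lies in more than $n+1$ members of $\U$.

\begin{defi}
Let $Y$ be a $G$-space, let $G$ act diagonally on $G\times Y$, and let $0<\alpha\leq\infty$. A covering of $G\times Y$ has \emph{$G$-Lebesgue number $\alpha$} if each set $\oB(g,\alpha)\times\{y\}$ is contained in one of its members. Let $D_\alpha(Y)$ be the least dimension of an open $\cF$-cover of $G\times Y$ with $G$-Lebesgue number $\alpha$. It is $\infty$ if there is no such cover of finite dimension, and $D_\alpha(\emptyset)=-1$. The \emph{equivariant asymptotic dimension} is
$$\eqasdim G\times Y=\sup_{\alpha<\infty}D_\alpha(Y).$$
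\end{defi}

Of a \emph{proper} action we use only that each point $x$ has a neighbourhood $N$ with $gN\cap N=\emptyset$ for all but finitely many $g$. The isotropy group $G_x$ is then finite. In a Hausdorff space, separating $x$ from the finitely many relevant points $gx\neq x$ gives an open neighbourhood $N_x$ such that
\begin{equation}\label{eq:small}
gN_x\cap N_x\neq\emptyset\implies gx=x.
\end{equation}

We need two standard facts about the covering dimension of a separable metrisable space $X$ \cite[Theorems 1.7.7, 1.1.2 and 1.5.3]{Eng}. Here $\Fr$ is the topological frontier, and only the empty set has dimension $-1$.
\begin{enumerate}[label={(D\arabic*)}]
\item\label{D1} If $\dim X\leq d$, then each point has arbitrarily small open neighbourhoods $N$ with $\dim\Fr N\leq d-1$.
\item\label{D2} A subspace contained in a countable union of closed sets of dimension at most $k$ has dimension at most $k$.
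\end{enumerate}

\subsection{Extending coverings}

The following lemma is an analogue of the Menger--Urysohn addition formula.

\begin{lem}\label{lem:addition}
If $Z$ is a closed invariant subset of a metrisable $G$-space $Y$, then for every $\alpha\leq\infty$
$$D_\alpha(Y)\leq D_\alpha(Z)+D_\alpha(Y\setminus Z)+1.$$
\end{lem}

\begin{proof}
We may assume that $Z\neq\emptyset$ and that the right-hand side is finite. Fix a metric $\rho$ on $Y$, not necessarily invariant. For each $y\in Y$ choose $p(y)\in Z$ with $\rho(y,p(y))\leq2\rho(y,Z)$. Then $\rho(p(y),z)\leq3\rho(y,z)$ for all $z\in Z$. Hence the equivariant map
$$r\colon G\times Y\to G\times Z,\qquad r(g,y)=\bigl(g,\,gp(g^{-1}y)\bigr),$$
fixes every point of $G\times Z$ and is continuous at every such point. Thus each open subset $V$ of $G\times Z$ is contained in $V^*=\Int r^{-1}(V)$.

Let $\V$ be a cover realising $D_\alpha(Z)$. Equivariant inverse images and interiors commute with the action and create no new intersections. So $\{V^*\mid V\in\V\}$ is an open $\cF$-family of dimension at most $D_\alpha(Z)$. It contains a superset of each $\oB(g,\alpha)\times\{z\}$ with $z\in Z$. Its union with a cover realising $D_\alpha(Y\setminus Z)$ is the required cover of $G\times Y$.
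\end{proof}

The same lemma now gives the covering of the interior.

\begin{prop}\label{prop:interior}
Let $X$ be a separable metrisable $G$-space satisfying one of the following conditions:
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $X$ is a finite-dimensional simplicial or CW-complex, $G$ permutes the open cells of each dimension, and their stabilisers lie in $\cF$;
\item the action is proper with isotropy groups in $\cF$, and
\begin{enumerate}[label={\textup{(\roman*)}}]
\item it is cocompact, or
\item $\dim X<\infty$ and $X$ has an invariant metric.
\end{enumerate}
\end{enumerate}
Then $D_\infty(X)<\infty$. In cases \textup{(a)} and \textup{(b)(ii)}, moreover, $D_\infty(X)\leq\dim X$.
\end{prop}

\begin{proof}
An open $\cF$-cover $\{P\}$ of $X$ gives the open $\cF$-cover $\{G\times P\}$ of $G\times X$, which has the same dimension and $G$-Lebesgue number $\infty$. This settles (b)(i). Indeed, by \eqref{eq:small} the sets $G_xN_x$ are $\cF$-subsets, the orbits of finitely many of them cover $X$, and each orbit is a disjoint family.

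In the other two cases we induct on $d=\dim X$, starting from $X=\emptyset$. It suffices to find a closed invariant set $Z$ with $\dim Z\leq d-1$, a subcomplex in case (a), such that $X\setminus Z$ has a disjoint open $\cF$-cover. For then $Z$ inherits the hypotheses, and Lemma \ref{lem:addition} gives $D_\infty(X)\leq(d-1)+0+1$.

Ad (a). Let $Z$ be the $(d-1)$-skeleton, and cover $X\setminus Z$ by the open $d$-cells.

Ad (b)(ii). Given $x$, choose $\eps>0$ with $B(x,4\eps)\subseteq N_x$. By \eqref{eq:small}, distinct points of $Gx$ are at least $4\eps$ apart. Using \ref{D1}, shrink $N_x$ so that $N_x\subseteq B(x,\eps)$ and $\dim\Fr N_x\leq d-1$. The family $(gN_x)_{g\in G}$ is now locally finite, since the $g$ for which $gN_x$ meets a given open $\eps$-ball lie in one coset of $G_x$.

Cover $X$ by countably many sets $N_j=N_{x_j}$. For $x\in X$, let $j=j(x)$ be the least index such that $x\in gN_j$ for some $g$, and put $\lambda(x)=gx_j$. By \eqref{eq:small} this is a well-defined equivariant map $\lambda\colon X\to X$. Let $Z$ be the set of points at which $\lambda$ is not locally constant. It is closed and invariant, and the fibres of $\lambda$ on $X\setminus Z$ form a disjoint open $\cF$-cover of $X\setminus Z$.

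Suppose that $x$ lies in none of the sets $g\Fr N_i$. Then all points near $x$ belong to exactly the same members of the locally finite family $\{gN_i\mid g\in G,\ i\leq j(x)\}$ as $x$ does, so $x\notin Z$. Hence $Z\subseteq\bigcup_{g,i}g\Fr N_i$, and $\dim Z\leq d-1$ by \ref{D2}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\bX$ be a compact metrisable $G$-space, let $X\subseteq\bX$ be an open invariant subset satisfying one of the conditions of Proposition \ref{prop:interior}, and let $\dX=\bX\setminus X$. Then
$$\eqasdim G\times\bX\leq\eqasdim G\times\dX+\dim\U_\infty+1$$
for every open $\cF$-cover $\U_\infty$ of $G\times X$ with $G$-Lebesgue number $\infty$. There is such a cover of finite dimension, and in cases \textup{(a)} and \textup{(b)(ii)} there is one with $\dim\U_\infty\leq\dim X$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:addition} to $\dX\subseteq\bX$ for each $\alpha<\infty$, noting that $D_\alpha(X)\leq\dim\U_\infty$. The last sentence is Proposition \ref{prop:interior}, as subspaces of $\bX$ are separable and metrisable.
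\end{proof}

\subsubsection*{Remarks}

\begin{rem}
Openness of $X$ is implicit in \cite{Saw}, where $\eqasdim$ is defined for compact spaces and the members of $\U_\infty$ serve as open subsets of $G\times\bX$. It can be dropped, because Lemma \ref{lem:addition} holds for every invariant subset $Z$. To see this, first replace each $V\in\V$ by the largest open subset of $G\times\overline Z$ whose trace on $G\times Z$ is $V$. This is equivariant, and it creates no new finite intersections, since $G\times Z$ is dense in $G\times\overline Z$. Then pull back from $G\times\overline Z$ as before, and treat $Y\setminus Z$ in the same way.
\end{rem}

The next example is not used in any proof. It shows that Theorem \ref{thm:main} cannot be improved for general families $\cF$.

\begin{ex}\label{ex:sharp}
For any $n,d\geq0$ we construct a compactification as in case (a) with
$$\eqasdim G\times\dX=n,\qquad\dim X=d,\qquad\eqasdim G\times\bX=n+d+1.$$
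Let $A=\Z^{n+1}$ and $G=A\rtimes\{1,\tau\}$, where $\tau$ acts by $-1$. Let $\cF$ consist of the subgroups of $A$. The map $(v,y)\mapsto(v,y)/\sqrt{1+|v|^2}$ identifies $\R^{n+1}\times S^d$ with the complement of $S^n$ in $\Sigma=S^{n+d+1}$. Let $A$ act on $\Sigma$ by translating $v$ and fixing $S^n$ pointwise, and let $\tau$ act antipodally. Put $X=A\times S^d$. Its closure is $\bX=X\cup S^n$. With spheres triangulated as boundaries of cross-polytopes, both $X$ and $\dX=S^n$ satisfy (a). So $\eqasdim G\times\dX\leq n$, and by Theorem \ref{thm:main} it remains to show that $\eqasdim G\times\bX\geq n+d+1$.

Choose $\alpha$ so that $\oB(1,\alpha)$ contains $a$ and $a\tau$ for all $a\in A$ with $|a|_\infty\leq1$. Let $\U$ be an open $\cF$-cover of $G\times\bX$ of dimension $N<\infty$ with $G$-Lebesgue number $\alpha$. The sets $W=AU$, for $U\in\U$, form an invariant open cover of dimension at most $N$, and $W\cap\tau W=\emptyset$.

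For $z=(v,y)$ put $c(z)=\{(a,y)\in X\mid|a-v|_\infty\leq1/2\}$, and for $z\in S^n$ put $c(z)=\{z\}$. The graph of $c$ is closed in $\Sigma\times\bX$, so the sets
$$Q_W=\{z\in\Sigma\mid\{1,\tau\}\times c(z)\subseteq W\}$$
are open. They cover $\Sigma$. Indeed, take $x\in c(z)$ and $U\supseteq\oB(1,\alpha)\times\{x\}$. Each point of $c(z)$ is $ax$ with $|a|_\infty\leq1$, and $(t,ax)=a(a^{-1}t,x)\in AU$ for $t\in\{1,\tau\}$. Moreover, each $z$ lies in $Q_W$ for at most $N+1$ sets $W$, and $-Q_W=Q_{\tau W}$ is disjoint from $Q_W$.

Choose $W_1,\dots,W_k$ in distinct $\tau$-orbits so that the sets $\pm Q_{W_i}$ cover $\Sigma$, and put $f_i(z)=\dist(z,\Sigma\setminus Q_{W_i})-\dist(-z,\Sigma\setminus Q_{W_i})$. At each point, at least one and at most $N+1$ of the $f_i$ are non-zero. By the Vandermonde determinant, the continuous odd map
$$\Sigma\to\R^{N+1},\qquad z\mapsto\sum_{i=1}^kf_i(z)\,(1,i,\dots,i^N),$$
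has no zero. The Borsuk--Ulam theorem says that a continuous odd map $S^m\to\R^m$ has a zero \cite[Theorem 2.1.1]{Mat}. Therefore $N\geq n+d+1$.
\end{ex}

\subsection{The vanishing theorem}

The equivariant asymptotic dimension of $G$ itself is the minimum of $\eqasdim G\times\bX$ over non-empty compact Hausdorff $G$-spaces $\bX$.

\begin{thm}\label{thm:zero}
We have $\eqasdim G=0$ if and only if some $H\in\cF$ has finite index in $G$.
\end{thm}

\begin{proof}
Given $H$, take $\bX=G/H$ and the sets $G\times\{x\}$. Conversely, consider a disjoint open $\cF$-cover of $G\times\bX$ with $G$-Lebesgue number $1$. For every generator $s$, the points $(g,x)$ and $(gs,x)$ lie in the same member, so each member has the form $G\times P$. The sets $P$ form an open partition of a compact space. Hence the cover is finite, and the stabilisers of its members have finite index.
\end{proof}

\section{Characterisations for homotopy actions}\label{sec:char}

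\subsection{Homotopy actions and a Urysohn lemma}

Now let $G$ be any group, $S\subseteq G$ a finite symmetric set containing $1$, and $\bX$ a compact Hausdorff space. In this section $G$ acts on $G\times\bX$ by $h(g,x)=(hg,x)$.

\begin{defi}[cf.\ \cite{BL} and {\cite[Definition 2.1]{Saw}}]
A \emph{homotopy $S$-action} on $\bX$ is given by continuous maps $\varphi_s\colon\bX\to\bX$ for $s\in S$, and homotopies $H^t_{a,b}$ from $\varphi_a\varphi_b$ to $\varphi_{ab}$ for $a,b,ab\in S$, with $H^t_{1,1}=\varphi_1=\id$. Put $F_s=\{H^t_{a,b}\mid ab=s,\ t\in[0,1]\}$.

Two points of $G\times\bX$ are \emph{adjacent} if, in some order, they are $(g,x)$ and $(gs^{-1},f(x))$ with $s\in S$ and $f\in F_s$. Let $DB^m(C)$ be the set of points reached from $C$ in at most $m$ steps between adjacent points. An open cover is \emph{$m$-long} if for every point $z$ some member contains $DB^m(z)$.
\end{defi}

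Adjacency is reflexive, symmetric, and $G$-invariant. Call a real function on $G\times\bX$ \emph{slow} if its values at adjacent points differ by at most $1$.

\begin{lem}\label{lem:urysohn}
If $U$ is open and contains $DB^m(z)$, then there is a continuous slow function $u\geq0$ with compact support in $U$ and $u(z)=m$.
\end{lem}

\begin{proof}
Each relation $\{(x,f(x))\mid x\in\bX,\ f\in F_s\}$ is compact, being a finite union of continuous images of $\bX\times[0,1]$. Each slice $\{g\}\times\bX$ has adjacent points in only finitely many slices. Hence $DB^1$ takes closed sets to closed sets and compact sets to compact sets. In particular the set $\Omega_k=\{w\mid DB^k(w)\subseteq U\}$ is open, since its complement is $DB^k((G\times\bX)\setminus U)$.

Start from $C_0=\{z\}\subseteq\Omega_m$. Given a compact $C_k\subseteq\Omega_{m-k}$ with $k<m$, Urysohn's lemma gives a continuous $u_k\colon G\times\bX\to[0,1]$ equal to $1$ on $C_k$, with compact support in $\Omega_{m-k}$. Put $C_{k+1}=DB^1(\supp u_k)\subseteq\Omega_{m-k-1}$. Every $C_k$ contains $z$, and $u_k(w)\leq u_{k+1}(w')$ whenever $w,w'$ are adjacent and $k<m-1$. So $u=u_0+\dots+u_{m-1}$ is as required.
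\end{proof}

\subsection{The equivalent conditions}

An \emph{almost $\cF$-cover} is an invariant cover whose members have stabilisers in $\cF$. The family $\cF$ is \emph{virtually closed} if it contains every subgroup of $G$ that has a finite-index subgroup in $\cF$. An \emph{$\cF$-simplicial complex} is a simplicial $G$-complex whose simplex stabilisers lie in $\cF$. Distances in it are measured by the $\ell_1$-norm of barycentric coordinates.

\begin{thm}\label{thm:char}
Fix $n$ and $S$. Consider the following conditions. In each, the space $\bX$ and its homotopy $S$-action may depend on $m$ or $\eps$.
\begin{enumerate}[label={\textup{(\arabic*)}},start=0]
\item For every $m$, some $G\times\bX$ has an $m$-long almost $\cF$-cover of dimension at most $n$.
\item For every $m$, some $G\times\bX$ has an $m$-long $\cF$-cover of dimension at most $n$.
\item For every $m$, some $G\times\bX$ has an $m$-long cover $\U^0\cup\dots\cup\U^n$, where each $\U^i$ is an $\cF$-family of pairwise disjoint open sets.
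\item For every $\eps>0$, some $G\times\bX$ has a continuous equivariant map $\phi$ to an $\cF$-simplicial complex of dimension at most $n$, with $\|\phi(z)-\phi(w)\|\leq\eps$ for adjacent $z,w$.
\item For every $\eps>0$, some $\bX$ has a continuous map $\psi$ to an $\cF$-simplicial complex of dimension at most $n$, with $\|\psi(f(x))-s\psi(x)\|\leq\eps$ for all $s\in S$, $f\in F_s$, $x\in\bX$.
\end{enumerate}
Conditions \textup{(1)--(4)} are equivalent and imply \textup{(0)}. For virtually closed $\cF$, all five are equivalent.
\end{thm}

The proof never changes the space or the homotopy action. One may therefore require $\bX$ to be metrisable, as in \cite{Saw}, or fix it altogether. The complexes can be given dimension exactly $n$ by adding a free orbit of $n$-simplices.

\begin{proof}
Clearly $(2)\Rightarrow(1)\Rightarrow(0)$. The formula $\phi(g,x)=g\psi(x)$ gives $(3)\Leftrightarrow(4)$, because $\|\phi(g,x)-\phi(gs^{-1},f(x))\|=\|s\psi(x)-\psi(f(x))\|$.

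$(1)\Rightarrow(3)$. Let $\U$ be an $m$-long $\cF$-cover of dimension at most $n$, and let $K$ be its nerve. If $g$ stabilises a simplex with vertex $U$, then $gU$ meets $U$, so $g\in G_U$. Thus $K$ is an $\cF$-simplicial complex.

By Lemma \ref{lem:urysohn} and compactness, there are finitely many continuous slow functions $u_i\geq0$, with compact supports in sets $U_i\in\U$, such that $\max_iu_i>m/2$ on $\{1\}\times\bX$. For $z\in G\times\bX$ and $U\in\U$ put
$$\Phi(z)(U)=\max\{u_i(g^{-1}z)\mid gU_i=U\},$$
where the maximum is over pairs $(i,g)$ and $\max\emptyset=0$. Only finitely many translates of the $u_i$ are non-zero on a given slice. So $\Phi\colon G\times\bX\to\ell_1(\U)$ is continuous and involves finitely many coordinates on each slice. It is equivariant, its coordinates are slow, and $\|\Phi(z)\|>m/2$. Also, $\Phi(z)$ is supported on the at most $n+1$ members containing $z$. Hence $\phi=\Phi/\|\Phi\|$ maps to $K$, and for adjacent $z,w$
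$$\|\phi(z)-\phi(w)\|\leq\frac{2\|\Phi(z)-\Phi(w)\|}{\|\Phi(z)\|}\leq\frac{8(n+1)}{m}.$$

$(0)\Rightarrow(3)$ for virtually closed $\cF$. The same construction applies. The stabiliser $G_\sigma$ of a simplex with vertex $U$ lies in $\cF$ because $G_\sigma\cap G_U$ has finite index in it.

$(3)\Rightarrow(2)$. As in \cite{Saw}, we pull back the open stars of the barycentric subdivision, which we describe by a formula. For a simplex $\sigma$ of the target $K$ and $p\in K$ put
$$\delta_\sigma(p)=\min_{v\in\sigma}p(v)-\max_{v\notin\sigma}p(v).$$
This function is $1$-Lipschitz. If it is positive, then $\sigma$ consists of the vertices carrying the $\dim\sigma+1$ largest coordinates of $p$, with no tie at the cut. So the non-empty sets $\{\delta_\sigma\circ\phi>0\}$ with $\dim\sigma=i$ are pairwise disjoint and form an open $\cF$-family $\U^i$.

List the non-zero coordinates of $p=\phi(z)$ in decreasing order and append $0$. The at most $n+1$ consecutive differences add up to $\max p\geq1/(n+1)$. Hence $\delta_\sigma(p)\geq(n+1)^{-2}$ for some face $\sigma$ of the support of $p$. If $m\eps<(n+1)^{-2}$, then $\delta_\sigma\circ\phi>0$ on $DB^m(z)$, so $\U^0\cup\dots\cup\U^n$ is $m$-long.
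\end{proof}

\end{document}
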